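# The spectrum of a complete Pick quotient, by one Hahn–Banach separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre and Timko proved that the support of a weak-∗ closed multiplier ideal equals both the Taylor spectrum and the Banach algebraic spectrum of its functional model. We give a short, self-contained proof, consisting of one computation with kernel functions and one separation argument. It treats all points of $\mathbb C^d$ at once. It uses no commutant lifting, no holomorphic functional calculus, no solution of Gleason's problem, and no correspondence between ideals and invariant subspaces. We also give short proofs of their two theorems on localizable points, in a stronger form that removes their maximality hypothesis and answers one of their questions.

## 1. Introduction

### Setting

Let $\mathcal H$ be the Hilbert function space on the unit ball $\mathbb B_d\subset\mathbb C^d$ with kernel
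$$K(z,w)=\sum_{n\ge0}a_n\langle z,w\rangle^n,\qquad a_0=1,\quad a_n>0,\quad a_n/a_{n+1}\to1 .$$
Assume the complete Nevanlinna–Pick property: $1-1/K(z,w)=\sum_{n\ge1}b_n\langle z,w\rangle^n$ with all $b_n\ge0$. Let $x_1,\dots,x_d$ be the coordinate functions and let $k_w=K(\cdot,w)$.

Identify the multiplier algebra $\mathcal M$ with the algebra of multiplication operators $M_f$. It is weak-∗ closed, because it consists of the operators whose adjoints have every $k_w$ as an eigenvector. Square brackets denote closed linear span.

The *support* of an ideal $\mathfrak a\subset\mathcal M$ is
$$\operatorname{supp}\mathfrak a=\Big\{z\in\mathbb C^d:\ 1\notin\mathfrak a+\sum_j(x_j-z_j)\mathcal M\Big\}.$$
For a commuting $d$-tuple $T$ on a Hilbert space $X$, a point $z\in\mathbb C^d$ belongs to

- $\sigma_r(T)$ if $\sum_j(T_j-z_j)X\neq X$;
- $\sigma_{ap}(T)$ if there are unit vectors $y_n$ with $(T_j-z_j)y_n\to0$ for all $j$;
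- $\sigma_{Ta}(T)$, the Taylor spectrum, if the Koszul complex of $T-z$ is not exact;
- $\sigma'(T)$ if $I\notin\sum_j(T_j-z_j)\mathcal A$, where $\mathcal A$ is the commutant of $T$;
- $\sigma_{w*}(T)$ if the same holds with $\mathcal A$ the weak-∗ closed unital algebra generated by $T$.

### The theorems

The main theorem of [CT] is Theorem 1.1, restated there as Theorem 3.8. We add the right spectrum to its statement.

**Theorem A.** *Let $\mathfrak a$ be a weak-∗ closed ideal of $\mathcal M$, and let $Z$ be the compression of $(M_{x_1},\dots,M_{x_d})$ to $Q=\mathcal H\ominus[\mathfrak a\mathcal H]$. Then*
$$\sigma_r(Z)=\sigma_{Ta}(Z)=\sigma_{w*}(Z)=\operatorname{supp}\mathfrak a .$$

The other two theorems in the introduction of [CT] concern localizable points. A point $z$ lies in $\operatorname{Loc}\mathfrak a$ if, for every $r>0$, there are weak-∗ closed ideals $\mathfrak b,\mathfrak c$ with
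$$\mathfrak c\not\subset\mathfrak a,\qquad \mathfrak b\mathfrak c\subset\mathfrak a,\qquad \operatorname{supp}\mathfrak a\cap\operatorname{supp}\mathfrak b\subset B(z,r),\tag{1}$$
where $B(z,r)$ is the open ball of radius $r$ about $z$.

An *$\mathcal M$-calculus* for $T$ is a weak-∗ continuous unital homomorphism $f\mapsto f(T)$ on $\mathcal M$ with $x_j\mapsto T_j$. The absolutely continuous $K$-contractions of [CT] have one by definition.

**Theorem B.** *Let $T$ have an $\mathcal M$-calculus with kernel $\mathfrak a$. Then*
$$\operatorname{Loc}\mathfrak a\subset\sigma_{ap}(T)\subset\sigma_{Ta}(T)\subset\sigma'(T)\subset\sigma_{w*}(T)\subset\operatorname{supp}\mathfrak a .$$
*If the zero set of $\mathfrak a$ in $\mathbb B_d$ is discrete, these six sets have the same intersection with $\mathbb B_d$. If $\operatorname{supp}\mathfrak a$ is totally disconnected, they are equal.*

### Previous proofs

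The only proof of the main theorem in full generality that I know is the original one. It treats interior and boundary points separately, and it uses:

1. Taylor's holomorphic functional calculus;
2. the commutant lifting theorem of Ball, Trent and Vinnikov [BTV];
3. the correspondence between ideals and invariant subspaces [CT, Theorem 2.2], which rests on the Beurling theorem of McCullough and Trent [MT] and on the property $\mathbb A_1(1)$ proved by Davidson and Hamilton [DH];
4. the solution of Gleason's problem in $\mathcal M$ [Ha, Proposition 8.5], which rests on Leech's factorization theorem.

Didas, Eschmeier, Hartz and Scherer [DEHS] later computed the spectra of quotients of finite multiplicity of the Drury–Arveson space, and showed that $\sigma_r=\sigma_{Ta}$ there. They use the corona theorem, a homological theorem of Greene, and characteristic functions. Jindal and Kumar [JK] extend that approach to the present kernels. For equality they assume the corona property and use [CT].

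### What is new

Section 2 proves Theorem A from textbook functional analysis. Of the tools listed above, only the McCullough–Trent theorem remains. We need its vector-valued form, and we include the short proof as Lemma 1.

The new step is the direct proof of Proposition 2, a Toeplitz corona theorem modulo an ideal. For $\mathfrak a=0$ that proposition is the qualitative Toeplitz corona theorem of [BTV]. In general it could be deduced from Leech's theorem together with item 3, but our proof needs neither.

The use of duality in such problems goes back to Sarason [Sa]; see also [Mc, AP, DH]. Hamilton and Raghupathi [HR] prove Toeplitz corona theorems by duality, using property $\mathbb A_1(1)$. We avoid that property by working with vectors of infinite multiplicity, and we handle the ideal inside the same separation argument.

Theorem B contains [CT, Theorems 1.2 and 1.3], and its proof uses no dilation theory. It removes the hypothesis $\sum b_n=1$ from their Theorem 1.3. It also gives $\operatorname{Loc}\mathfrak a\subset\sigma_{Ta}(T)$, which is left open after [CT, Theorem 4.2].

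## 2. Proof of Theorem A

Put $\beta_\alpha=(b_{|\alpha|}\,|\alpha|!/\alpha!)^{1/2}x^\alpha$ for multi-indices $\alpha\ne0$. Then
$$1-\sum_\alpha\beta_\alpha(z)\overline{\beta_\alpha(w)}=\frac1{K(z,w)}.\tag{2}$$
By (2), the assignment $k_w\mapsto\big(1,(\overline{\beta_\alpha(w)}k_w)_\alpha\big)$ preserves inner products. It therefore extends to an isometry $\mathcal H\to\mathbb C\oplus\bigoplus_\alpha\mathcal H$. Hence each $\beta_\alpha$ is a multiplier, and
$$\sum_\alpha M_{\beta_\alpha}M_{\beta_\alpha}^*\le I.\tag{3}$$
Since $b_1=a_1>0$, the coordinate functions are multipliers.

For a Hilbert space $E$, a multiplier $f$ acts on $\mathcal H\otimes E$ as $M_f\otimes I$. We still denote this operator by $M_f$, and we write $fu$ for $M_fu$.

The following lemma is due to McCullough and Trent [MT]. The proof is the usual defect operator argument; compare [Ar, CHS].

**Lemma 1.** *Let $P$ be the orthogonal projection onto a closed $\mathcal M$-invariant subspace $L\subset\mathcal H\otimes E$. There are a Hilbert space $F$ and an operator $\Theta:\mathcal H\otimes F\to\mathcal H\otimes E$ such that $\Theta\Theta^*=P$ and $\Theta M_f=M_f\Theta$ for all $f\in\mathcal M$. In particular, $\Theta$ is a contraction with range $L$.*

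*Proof.* By (3), $S=\sum_\alpha M_{\beta_\alpha}PM_{\beta_\alpha}^*$ is a positive contraction. Its range lies in $L$, so $S=PSP\le P$. Put $\Delta=(P-S)^{1/2}$ and $F=\mathcal H\otimes E$.

Let $s=k_w\otimes\xi$ and $t=k_z\otimes\eta$. Since $M_f^*s=\overline{f(w)}s$ and $M_f^*t=\overline{f(z)}t$, identity (2) gives $\langle\Delta s,\Delta t\rangle=\langle Ps,t\rangle/K(z,w)$. That is,
$$\langle k_w\otimes\Delta s,\ k_z\otimes\Delta t\rangle=\langle Ps,Pt\rangle .$$
So $s\mapsto k_w\otimes\Delta s$ extends to an operator $V:\mathcal H\otimes E\to\mathcal H\otimes F$ with $V^*V=P$. Testing on the vectors $s$ shows that $VM_f^*=M_f^*V$. Take $\Theta=V^*$. ∎

We use the following form of trace duality. Every weak-∗ continuous functional $\lambda$ on $\mathcal M$ can be written as
$$\lambda(f)=\langle fu,v\rangle,\qquad u,v\in\mathcal H\otimes\ell^2,\quad\|u\|=1,\quad\|v\|\le2\|\lambda\|.\tag{4}$$
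This holds for any weak-∗ closed space of operators. Its predual is isometrically a quotient of the trace class, so $\lambda$ is represented by an operator of trace norm at most $2\|\lambda\|$. The singular value decomposition of that operator gives (4).

**Proposition 2.** *Let $\mathfrak a$ be a weak-∗ closed ideal and let $g_1,\dots,g_m\in\mathcal M$. If $[\mathfrak a\mathcal H]+\sum_jg_j\mathcal H=\mathcal H$, then $1\in\mathfrak a+\sum_jg_j\mathcal M$.*

*Proof.* The map $(h_0,\dots,h_m)\mapsto h_0+\sum_{j\geq 1} g_jh_j$ from $[\mathfrak a\mathcal H]\oplus\mathcal H^m$ to $\mathcal H$ is onto, so it has a bounded right inverse. Thus there are operators $R_0,\dots,R_m$ on $\mathcal H$ with
$$I=R_0+\sum_{j=1}^mM_{g_j}R_j,\qquad\operatorname{ran}R_0\subset[\mathfrak a\mathcal H].\tag{5}$$
Put $C=\max_j\|R_j\|$.

*Step 1: solve the equation at one vector.* Let $E$ be a Hilbert space and let $u\in\mathcal H\otimes E$. Take $\Theta$ from Lemma 1 for $L=[\mathcal Mu]$, and put
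$$y_j=\Theta(R_j\otimes I)\Theta^*u\qquad(0\le j\le m).$$
Then
$$u=y_0+\sum_{j=1}^mg_jy_j,\qquad y_j\in[\mathcal Mu],\qquad\|y_j\|\le C\|u\|,\qquad y_0\in[\mathfrak au].\tag{6}$$
The identity follows from (5), because $\Theta$ commutes with multipliers and $\Theta\Theta^*u=u$. The next two assertions hold because $\Theta$ is a contraction with range $L$. For the last one, the range of $R_0\otimes I$ lies in the closed span of the vectors $\varphi h\otimes\xi$ with $\varphi\in\mathfrak a$, and
$$\Theta(\varphi h\otimes\xi)=\varphi\,\Theta(h\otimes\xi)\in\varphi[\mathcal Mu]\subset[\mathfrak au].$$

*Step 2: separate.* Put $r=2C\sqrt{m+1}$ and
$$\mathcal C=\mathfrak a+\Big\{\sum_{j=1}^mg_jf_j:\ f_j\in\mathcal M,\ \|f_j\|\le r\Big\}.$$
This set is convex and balanced. It is weak-∗ closed, being the sum of a weak-∗ closed set and a weak-∗ compact set. We show that $1\in\mathcal C$.

Suppose not. By the Hahn–Banach theorem there is a weak-∗ continuous functional $\lambda_0$ with $\sup_{\mathcal C}|\lambda_0|<\lambda_0(1)=1$. Define $\lambda_j(f)=\lambda_0(g_jf)$ for $1\le j\le m$. The bound on $\mathcal C$ says that
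$$\lambda_0|_{\mathfrak a}=0\qquad\text{and}\qquad r\sum_{j=1}^m\|\lambda_j\|<1 .$$

Represent each $\lambda_j$, $0\le j\le m$, by vectors $u_j,v_j$ as in (4). Let $u=u_0\oplus\dots\oplus u_m$, and place $v_j$ in the $j$-th summand. Then $\|u\|=\sqrt{m+1}$, and $\lambda_j(f)=\langle fu,v_j\rangle$ for all $j$.

Since $\lambda_0$ vanishes on $\mathfrak a$, we have $v_0\perp[\mathfrak au]$. Also, for $j\ge1$,
$$\langle g_jy,v_0\rangle=\langle y,v_j\rangle\qquad\text{for all }y\in[\mathcal Mu],$$
because both sides equal $\lambda_0(g_jf)$ when $y=fu$. Applying (6) to this $u$, we get
$$1=\langle u,v_0\rangle=\sum_{j=1}^m\langle g_jy_j,v_0\rangle=\sum_{j=1}^m\langle y_j,v_j\rangle\le C\sqrt{m+1}\,\sum_{j=1}^m2\|\lambda_j\|<1 .$$
This is a contradiction. ∎

The inclusions in the other direction are routine. We record them for completeness.

**Lemma 3.** *If $T$ has an $\mathcal M$-calculus that vanishes on the ideal $\mathfrak a$, then*
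$$\sigma_r(T)\cup\sigma_{ap}(T)\subset\sigma_{Ta}(T)\subset\sigma'(T)\subset\sigma_{w*}(T)\subset\operatorname{supp}\mathfrak a .$$

*Proof.* If the Koszul complex of $T-z$ is exact, then its last map is onto and its first map is injective with closed range. This gives the first inclusion.

The Koszul differential is $\delta=\sum_j(T_j-z_j)\otimes\varepsilon_j$, where $\varepsilon_j$ is exterior multiplication by the $j$-th basis vector. Suppose that $I=\sum_j(T_j-z_j)A_j$ with each $A_j$ in the commutant. Then $\gamma=\sum_jA_j\otimes\varepsilon_j^*$ satisfies $\delta\gamma+\gamma\delta=I$, so the complex is exact, as in [Ta]. This gives the second inclusion. The third holds because the commutant contains the weak-∗ closed algebra generated by $T$.

For the last inclusion, let $f\in\mathcal M$. The rotations $h\mapsto h(e^{it}\,\cdot)$ are unitary on $\mathcal H$, so the Fejér means of $f$ are polynomials of multiplier norm at most $\|f\|$. They converge to $f$ pointwise, and hence weak-∗. So $f(T)$ lies in the weak-∗ closed algebra generated by $T$. An identity $1=\varphi+\sum_j(x_j-z_j)f_j$ with $\varphi\in\mathfrak a$ now gives $I=\sum_j(T_j-z_j)f_j(T)$, and therefore $z\notin\sigma_{w*}(T)$. ∎

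**Proof of Theorem A.** Since $[\mathfrak a\mathcal H]$ is invariant, $f\mapsto P_QM_f|_Q$ is an $\mathcal M$-calculus for $Z$, and it vanishes on $\mathfrak a$. By Lemma 3 it suffices to show that $\operatorname{supp}\mathfrak a\subset\sigma_r(Z)$.

If $z\notin\sigma_r(Z)$, then $\sum_j(Z_j-z_j)Q=Q$. Hence
$$[\mathfrak a\mathcal H]+\sum_j(x_j-z_j)\mathcal H=\mathcal H .$$
Proposition 2 gives $z\notin\operatorname{supp}\mathfrak a$. ∎

**Remark.** Lemma 1 and Proposition 2 use only identity (2). They therefore hold for every normalized complete Pick space on any set. In that generality the same argument applies to any finite tuple $g$ of multipliers. It shows that the right spectrum and the Taylor spectrum of the compression of $g$ to $Q$ both equal the joint spectrum of $g$ in $\mathcal M/\mathfrak a$.

## 3. Proof of Theorem B

Besides Gelfand theory, this section uses two classical facts.

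- The joint approximate point spectrum of a commuting tuple on a nonzero Hilbert space is compact and nonempty [Bu].
- (Shilov's idempotent theorem [Ga, Chapter III].) In a commutative unital Banach algebra, the indicator function of any clopen set of characters is the Gelfand transform of an idempotent.

We first recover [CT, Theorem 3.4(i)] inside the ball. This is the only place where the hypothesis $a_n/a_{n+1}\to1$ is used.

**Lemma 4.** *If $\mathfrak a$ is a weak-∗ closed ideal, then $\operatorname{supp}\mathfrak a\cap\mathbb B_d$ is the zero set of $\mathfrak a$.*

*Proof.* Evaluating at a common zero of $\mathfrak a$ shows that this point lies in the support. Conversely, let $z\in\mathbb B_d$ and suppose that $\varphi(z)\neq0$ for some $\varphi\in\mathfrak a$.

The space $\mathcal H$ is the orthogonal sum of the spaces of homogeneous polynomials. Since $\sum_jM_{x_j}M_{x_j}^*k_w=\langle x,w\rangle k_w$, the operator $\sum_jM_{x_j}M_{x_j}^*$ acts in degree $n\ge1$ as the scalar $a_{n-1}/a_n$, which tends to $1$. Fix $\rho$ with $|z|<\rho<1$. For all $h$ in a closed subspace of finite codimension,
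$$\big\|\big((M_{x_j}-z_j)^*h\big)_j\big\|\ge\big\|(M_{x_j}^*h)_j\big\|-|z|\,\|h\|\ge(\rho-|z|)\|h\| .$$
So this column operator has closed range, and hence so does its adjoint. That is, $N=\sum_j(x_j-z_j)\mathcal H$ is closed.

The closed subspace $N+\mathbb C1$ contains all polynomials, so it equals $\mathcal H$. Thus $N=\{h:h(z)=0\}$, and $\mathbb C\varphi+N=\mathcal H$. Proposition 2 gives $z\notin\operatorname{supp}\mathfrak a$. ∎

**Proof of Theorem B.** *The inclusions.* By Lemma 3, only $\operatorname{Loc}\mathfrak a\subset\sigma_{ap}(T)$ needs proof. Let $z\in\operatorname{Loc}\mathfrak a$ and $r>0$, and choose $\mathfrak b,\mathfrak c$ as in (1). The closed subspace
$$Y=\bigcap_{f\in\mathfrak b}\ker f(T)$$
is invariant for $T$. It is nonzero, because it contains the range of $\psi(T)$ for any $\psi\in\mathfrak c\setminus\mathfrak a$. So there are $w\in\mathbb C^d$ and unit vectors $y_n\in Y$ with $(T_j-w_j)y_n\to0$ for all $j$. In particular, $w\in\sigma_{ap}(T)$.

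We have $f(T)y_n\to0$ for every $f$ in the ideal $\mathfrak a+\mathfrak b+\sum_j(x_j-w_j)\mathcal M$, so this ideal does not contain $1$. Hence
$$w\in\operatorname{supp}\mathfrak a\cap\operatorname{supp}\mathfrak b\subset B(z,r).$$
Since $r$ is arbitrary and $\sigma_{ap}(T)$ is closed, $z\in\sigma_{ap}(T)$.

*The equalities.* For a character $\chi$ of $\mathcal M$, write $\chi(x)=(\chi(x_1),\dots,\chi(x_d))$. By Gelfand theory, the support of an ideal is the set of points $\chi(x)$ with $\chi$ vanishing on that ideal. In particular, it is compact.

Let $z\in\operatorname{supp}\mathfrak a$ and $r>0$. Suppose that some relatively clopen set $S\subset\operatorname{supp}\mathfrak a$ satisfies $z\in S\subset B(z,r)$. We construct ideals satisfying (1).

Shilov's theorem, applied to $\mathcal M/\mathfrak a$, gives $e\in\mathcal M$ such that $e(1-e)\in\mathfrak a$ and $\chi(e)=\mathbf 1_S(\chi(x))$ for every character $\chi$ vanishing on $\mathfrak a$. Define
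$$\mathfrak b=\{f:fe\in\mathfrak a\},\qquad\mathfrak c=\{f:f(1-e)\in\mathfrak a\}.$$
These are weak-∗ closed ideals containing $\mathfrak a$, and they satisfy (1):

- We have $e\in\mathfrak c$, and $e\notin\mathfrak a$ because $S$ is nonempty.
- If $f\in\mathfrak b$ and $g\in\mathfrak c$, then $fg=(fe)g+f\,(g(1-e))\in\mathfrak a$.
- A character vanishing on $\mathfrak b$ vanishes on $\mathfrak a$ and on $1-e$. So $\operatorname{supp}\mathfrak b\subset S\subset B(z,r)$.

Thus $z\in\operatorname{Loc}\mathfrak a$ whenever such a set $S$ exists for every $r>0$.

If the zero set of $\mathfrak a$ is discrete and $z\in\operatorname{supp}\mathfrak a\cap\mathbb B_d$, then $S=\{z\}$ works, by Lemma 4. If $\operatorname{supp}\mathfrak a$ is totally disconnected, then as a compact Hausdorff space it has a base of clopen sets, so $S$ exists for every $z\in\operatorname{supp}\mathfrak a$ and every $r>0$. In both cases the chain of inclusions gives the stated equalities. ∎
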